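# Gluing Euler steps: a short self-contained proof of the Ren–Röckner–Wang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Röckner and Wang proved that restricted well-posedness of a nonlinear Fokker–Planck equation and of its linearization implies weak well-posedness and the Markov property for the McKean–Vlasov equation, with merely measurable coefficients. The difficult part of the known proofs is the Ambrosio–Figalli–Trevisan superposition principle. We prove the whole theorem, including that principle, from textbook stochastic calculus. After smoothing, an Euler step of length $h$ reproduces the Fokker–Planck evolution up to $o(h)$ in total variation, on average over time. Consecutive steps can therefore be glued by maximal couplings.

## 1. The theorem

Let $\mathcal P$ be the space of probability measures on $\mathbb R^d$ with the weak topology. For Borel coefficients $b(t,x)\in\mathbb R^d$ and $\sigma(t,x)\in\mathbb R^{d\times m}$, put
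$$a=\sigma\sigma^{T},\qquad L_tf=b(t,\cdot)\cdot\nabla f+\tfrac12a(t,\cdot):\nabla^2f,\qquad K=|b|+|\sigma|^2,$$
where matrices carry the Hilbert–Schmidt norm.

A *solution of* $\mathrm{FP}(b,\sigma)$ *from time* $s$ is a continuous curve $(\nu_t)_{t\ge s}$ in $\mathcal P$ such that, for all $t\ge s$ and $f\in C_c^\infty(\mathbb R^d)$,
$$\int_s^t\nu_u(K(u,\cdot))\,du<\infty, \tag{1}$$
$$\nu_t(f)=\nu_s(f)+\int_s^t\nu_u(L_uf)\,du. \tag{2}$$
A *solution of* $\mathrm{SDE}(b,\sigma)$ is a weak solution of $dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dW_t$ whose marginals satisfy (1). By Itô's formula, these marginals solve $\mathrm{FP}(b,\sigma)$.

Now let $b,\sigma,\bar b,\bar\sigma$ be Borel functions on $[0,\infty)\times\mathbb R^d\times\mathcal P$. For a curve $\mu$, write $b^\mu(t,x)=b(t,x,\mu_t)$, and likewise for the other coefficients.

- A curve $\mu$ solves the *nonlinear equation* if it solves $\mathrm{FP}(b^\mu,\sigma^\mu)$.
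- A process $X$ solves the *McKean–Vlasov equation* if it solves $\mathrm{SDE}(b^\mu,\sigma^\mu)$ with $\mu_t=\operatorname{Law}(X_t)$.

Let $\mathcal P_0\subset\mathcal P$ be Borel and let $\mathcal A\subset C([0,\infty),\mathcal P_0)$. The pair $(\mathcal P_0,\mathcal A)$ is *admissible* (property (P) of [RRW]) if:

- $\mathcal P_0$ contains every probability measure dominated by a multiple of one of its members;
- $\mathcal A$ is stable under the shifts $\lambda\mapsto\lambda_{s+\cdot}$;
- $\mathcal A$ contains every continuous curve $\eta$ in $\mathcal P_0$ for which there are $\lambda\in\mathcal A$ and $C<\infty$ with $\eta_t\le C\lambda_t$ for all $t$.

A curve on $[s,\infty)$ is said to lie in $\mathcal A$ if its shift to $[0,\infty)$ does.

Fix admissible pairs $(\mathcal P_0,\mathcal A)$ and $(\tilde{\mathcal P}_0,\tilde{\mathcal A})$. Both notions of well-posedness in [RRW] include the following condition.

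**(N)** For all $s\ge0$ and $\zeta\in\mathcal P_0$, the nonlinear equation has exactly one solution $\mu^{s,\zeta}$ in $\mathcal A$ starting from $\zeta$ at time $s$. Each $\mu^{s,\zeta}_t$ is Borel in $\zeta$.

Each notion adds one of the following conditions, required for all $s\ge0$, $\zeta\in\mathcal P_0$ and $\theta\in\tilde{\mathcal P}_0$, with $\mu=\mu^{s,\zeta}$.

**(F)** $\mathrm{FP}(\bar b^\mu,\bar\sigma^\mu)$ has exactly one solution $\nu^{s,\zeta,\theta}$ in $\tilde{\mathcal A}$ starting from $\theta$ at time $s$. Each $\nu_t^{s,\zeta,\theta}$ is Borel in $(\zeta,\theta)$.

**(S)** $\mathrm{SDE}(\bar b^\mu,\bar\sigma^\mu)$ has exactly one solution law $P^{s,\zeta,\theta}$ with marginals in $\tilde{\mathcal A}$ starting from $\theta$ at time $s$. Each marginal is Borel in $(\zeta,\theta)$.

**Theorem 1** ([RRW, Theorems 4.1 and 4.5, Corollaries 4.2 and 4.6]). *Assume* (N).

1. *Conditions* (F) *and* (S) *are equivalent. When they hold, $P^{s,\zeta,\theta}$ has marginals $\nu^{s,\zeta,\theta}$.*

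2. *Assume* (F)*, and write $\mu=\mu^{s,\zeta}$ and $\nu=\nu^{s,\zeta,\theta}$. For $r\ge s$, let $p(x,dw)$ be the disintegration of $P^{r,\mu_r,\nu_r}$ over its starting point. Then, under $P^{s,\zeta,\theta}$, for $t\ge r$ and bounded Borel $g$,*
$$\mathbb E[g(X_t)\mid X_u,\ s\le u\le r]=\int g(w_t)\,p(X_r,dw)\quad\text{a.s.} \tag{3}$$

3. *Assume* (F)*, $(\bar b,\bar\sigma)=(b,\sigma)$ and $\mathcal A\subset\tilde{\mathcal A}$. For all $s\geq 0$ and $\zeta\in\mathcal P_0$, the McKean–Vlasov equation has exactly one solution law with marginals in $\mathcal A$ starting from $\zeta$ at time $s$. This law is $P^{s,\zeta,\zeta}$, so it has the Markov property* (3).

The restriction to marginals in $\tilde{\mathcal A}$ in (S) is tacit in [RRW, Definition 2.4]. It is necessary, as the example $\bar b=\sqrt{|x|}$, $\bar\sigma=0$, $\tilde{\mathcal P}_0=\{\delta_0\}$ on $\mathbb R$ shows.

## 2. Earlier proofs and what is new

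The proof in [RRW] rests on Trevisan's transfer-of-uniqueness lemma [T, Lemma 2.12] and on the following result.

**Proposition 2** (superposition principle [A, F], [T, Theorem 2.5]). *Every solution of $\mathrm{FP}(b,\sigma)$ is the family of marginals of a solution of $\mathrm{SDE}(b,\sigma)$.*

Rehmeier and Röckner [RR] later weakened the uniqueness hypotheses, again starting from Proposition 2. The shortest treatment of uniqueness and the Markov property that I know is that of Beznea, Cîmpean and Röckner [BCR, §2.1]. It also quotes both the superposition principle and Trevisan's lemma.

Most of the work thus lies in Proposition 2. Its proof in [T, Appendix A], which extends Figalli's, has three main components:

- existence for diffusions, and uniqueness for Fokker–Planck equations, with smooth coefficients;
- successive approximations, by convolutions and push-forwards, leading from smooth to bounded to integrable coefficients;
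- a refined modulus-of-continuity estimate for martingales [T, Theorem A.2].

The extension to weaker integrability in [BRS] follows the same scheme. Another route starts from Echeverría's theorem [EK, Theorem 4.9.17], but needs further technical work in this setting, as noted in [T].

**What is new is the proof of Proposition 2.** It uses one explicit approximation, built from the original coefficients. It solves no auxiliary SDE, uses no uniqueness or regularity theorem for a PDE, and has no reduction through special cases. Its one analytic lemma follows from continuity of translations in $L^1$. As a smaller saving, we obtain uniqueness in law from the Markov property by a coin toss, which replaces [T, Lemma 2.12].

Several ideas are borrowed. Smoothing the marginals, and identifying a limit by $L^1$ approximation of the coefficients, come from [A, F, T]. Lisini [L] glues couplings along a time grid to lift curves in Wasserstein space. The change of measure in Section 4 is that of [EK, Theorem 4.4.2], also used in [RRW, BCR].

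We use Itô's formula, the Doob and Burkholder–Davis–Gundy inequalities, the usual tightness criteria, and two further textbook facts.

- *Maximal coupling.* Two probability densities $\alpha,\beta$ have a coupling whose coordinates differ with probability $\frac12\|\alpha-\beta\|_1$.
- *Martingale problems* [K, Theorem 21.7]. If $X$ is continuous and $f(X_t)-\int_0^tL_uf(X_u)\,du$ is a martingale for every $f\in C_c^\infty$, then $X$ has the law of a weak solution of the corresponding SDE.

## 3. Proof of the superposition principle

Let $\nu$ solve $\mathrm{FP}(b,\sigma)$. We may take $s=0$. Write $z=(t,x)$ and $M(dz)=\nu_t(dx)\,dt$, and let $M_T$ be the restriction of $M$ to $[0,T]\times\mathbb R^d$. Condition (1) says that $K\in L^1(M_T)$ for every $T$.

### Step 1. One Euler step

Let $W$ be a Brownian motion and put $\Delta_h(z)=hb(z)+\sigma(z)W_h$. Let $\nu_t^h$ be the law of $x+\Delta_h(t,x)$, where $x\sim\nu_t$ is independent of $W$.

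**Lemma 3.** *For every $\gamma\in C_c^\infty(\mathbb R^d)$ and $T<\infty$,*
$$\frac1h\int_0^T\|\nu_t^h*\gamma-\nu_{t+h}*\gamma\|_1\,dt\longrightarrow0\qquad\text{as }h\downarrow0. \tag{4}$$

*Proof.* Put
$$\psi_z(y)=-b(z)\cdot\nabla\gamma(y-x)+\tfrac12a(z):\nabla^2\gamma(y-x),\qquad q_t=\int\psi_{(t,x)}\,\nu_t(dx).$$
Since $\|\psi_z\|_1\le C_\gamma K(z)$, we have $q\in L^1([0,T+1]\times\mathbb R^d)$. Apply (2), and then Itô's formula, to the test function $\gamma(y-\cdot)$. For almost every $t$, this gives
$$\nu_{t+h}*\gamma-\nu_t*\gamma=\int_0^hq_{t+u}\,du,$$
$$\nu_t^h*\gamma-\nu_t*\gamma=\int_0^h\!\!\int\mathbb E\,\psi_z(\cdot-\Delta_u(z))\,\nu_t(dx)\,du.$$
Compare each right side with $hq_t$. The quantity in (4) is then at most $h^{-1}\int_0^he(u)\,du$, where
$$e(u)=\int_0^T\|q_{t+u}-q_t\|_1\,dt+\int\mathbb E\,\|\psi_z(\cdot-\Delta_u(z))-\psi_z\|_1\,M_T(dz).$$
Both terms tend to $0$ as $u\downarrow0$, by continuity of translations in $L^1$. For the second we also use dominated convergence, with bound $2C_\gamma K$. ∎

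### Step 2. Gluing the steps

Fix $n\in\mathbb N$ and a smooth probability density $\gamma$ supported in $\{|x|\le1/n\}$. Choose $h=1/N$, with an integer $N\ge n$, so that the quantity in (4) with $T=n$ is at most $1/n$. Put $t_k=kh$ and $I_k=[t_k,t_{k+1})$. Let $\pi_k$ be the restriction of $h^{-1}M$ to $I_k\times\mathbb R^d$; it is a probability measure.

The $k$-th step uses a space-time point $z_k=(\tau_k,x_k)$ and a small displacement $Z_k$. The pair $(z_k,Z_k)$ is to have law $\pi_k\otimes\gamma$ and be independent of $W_{t_{k+1}}-W_{t_k}$. The step goes from $S_k$ to $S_k'$, where
$$S_k=x_k+Z_k,\qquad S_k'=S_k+hb(z_k)+\sigma(z_k)(W_{t_{k+1}}-W_{t_k}).$$
Under these requirements, $S_k'$ and $S_{k+1}$ have the respective densities
$$\frac1h\int_{I_k}\nu_t^h*\gamma\,dt\qquad\text{and}\qquad\frac1h\int_{I_k}\nu_{t+h}*\gamma\,dt.$$
By the choice of $h$, their $L^1$ distances $\delta_k$ satisfy $\sum_{k<nN}\delta_k\le1/n$.

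We construct the pairs recursively, making each draw with a fresh uniform variable independent of $W$. Draw $(z_0,Z_0)$ from $\pi_0\otimes\gamma$. Once $S_k'$ is defined:

1. Draw $S_{k+1}$ from its conditional law given $S_k'$ under a maximal coupling of the two densities above.
2. Draw $(z_{k+1},Z_{k+1})$ from the regular conditional law of $\pi_{k+1}\otimes\gamma$ given $x_{k+1}+Z_{k+1}=S_{k+1}$.

Let $\mathcal F_t$ be generated by all the uniform variables and by $W$ up to time $t$. Then $W$ is an $(\mathcal F_t)$-Brownian motion. By induction, $(z_k,Z_k)$ is $\mathcal F_{t_k}$-measurable and has law $\pi_k\otimes\gamma$. So the requirements are met, and $\mathbb P(S_{k+1}\ne S_k')\le\delta_k$.

Set $\xi^n_t=z_k$ for $t\in I_k$, and define
$$Y^n_t=S_0+\int_0^tb(\xi^n_u)\,du+\int_0^t\sigma(\xi^n_u)\,dW_u.$$
Since $z_k\sim\pi_k$, we have the exact identity
$$\mathbb E\int_0^Tg(\xi^n_t)\,dt=M_T(g)\qquad(T\in\mathbb N,\ g\ge0\text{ Borel}). \tag{5}$$
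With probability at least $1-1/n$, the first $nN$ couplings all succeed. On that event $Y^n_{t_k}=S_k$ for all $k\le nN$, and hence
$$|\xi^n_t-(t,Y^n_t)|\le\frac2n+|Y^n_t-Y^n_{t_k}|\qquad(t\in I_k,\ t\le n). \tag{6}$$

### Step 3. Tightness

The laws of $Y_0^n$ converge to $\nu_0$, by continuity of $\nu$. Fix $T\in\mathbb N$ and $R>0$. Split $Y^n-Y^n_0=A^n+B^n$ by multiplying both integrands by $1_{\{K(\xi^n_u)\le R\}}$ for $A^n$, and by $1_{\{K(\xi^n_u)>R\}}$ for $B^n$.

The integrands of $A^n$ are bounded, so the Burkholder–Davis–Gundy inequality gives $\mathbb E|A^n_t-A^n_r|^4\le C_{R,T}|t-r|^2$ on $[0,T]$. Thus $(A^n)$ is tight by Kolmogorov's criterion. Doob's inequality and (5) give
$$\mathbb E\sup_{t\le T}|B^n_t|\le\varepsilon_R+2\sqrt{\varepsilon_R},\qquad\text{where }\varepsilon_R=M_T(K1_{\{K>R\}}).$$
If $\omega_\delta$ denotes the modulus of continuity on $[0,T]$, it follows that for every $\eta>0$,
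$$\limsup_{\delta\downarrow0}\ \sup_n\mathbb P\big(\omega_\delta(Y^n)>3\eta\big)\le\frac{\varepsilon_R+2\sqrt{\varepsilon_R}}{\eta}.$$
The right side tends to $0$ as $R\to\infty$. Therefore $(Y^n)$ is tight in $C([0,\infty),\mathbb R^d)$, and (6) gives
$$\sup_{t\le T}|\xi^n_t-(t,Y^n_t)|\longrightarrow0\quad\text{in probability}. \tag{7}$$

### Step 4. The limit

Pass to a subsequence along which $Y^n\to X$ in law. For $t\in I_k$, the spatial component of $\xi_t^n$ has law $h^{-1}\int_{I_k}\nu_u\,du$, which tends to $\nu_t$. By (7), $X_t\sim\nu_t$ for every $t$.

Fix $f\in C_c^\infty$, times $r<t\le T$ with $T\in\mathbb N$, and a bounded continuous function $H$ of the path on $[0,r]$. Write $Lf=c\cdot Df$, where $c=(b,a/2)\in L^1(M_T)$ and $Df=(\nabla f,\nabla^2f)$. For a coefficient field $v\in L^1(M_T)$, put
$$J_n(v)=\mathbb E\Big[H(Y^n)\Big(f(Y^n_t)-f(Y^n_r)-\int_r^tv(\xi^n_u)\cdot Df(Y^n_u)\,du\Big)\Big].$$
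Define $J(v)$ in the same way, with $X$ in place of $Y^n$ and $(u,X_u)$ in place of $\xi_u^n$.

If $v$ is bounded and Lipschitz, then $J_n(v)\to J(v)$, by (7) and convergence in law. Such fields are dense in $L^1(M_T)$. By (5) and $X_u\sim\nu_u$, the maps $J_n$ and $J$ are Lipschitz on $L^1(M_T)$ with the common constant $\|H\|_\infty\|Df\|_\infty$. Hence $J_n(c)\to J(c)$.

Itô's formula gives $J_n(c)=0$, the stochastic integral being square integrable by (5). So $J(c)=0$. Thus $X$ solves the martingale problem and has marginals $\nu$, which proves Proposition 2. ∎

## 4. The Markov property and uniqueness

**Proposition 4.** *Let $\nu$ solve $\mathrm{FP}(b,\sigma)$ from time $s$, and assume:*

**(U)** *For every $r\ge s$, two solutions of $\mathrm{FP}(b,\sigma)$ from time $r$ coincide if they have the same initial value and are dominated by a constant multiple of $\nu$.*

*Then every solution of $\mathrm{SDE}(b,\sigma)$ with marginals $\nu$, on any filtered space, satisfies*
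$$\mathbb E[g(X_t)\mid\mathcal F_r]=\mathbb E[g(X_t)\mid X_r]\qquad(s\le r\le t,\ g\text{ bounded Borel}). \tag{8}$$
*All such solutions have the same law.*

*Proof.* Let $H$ be a bounded $\mathcal F_r$-measurable probability density. Multiply Itô's formula on $[r,t]$ by $H$ and take expectations. This shows that the measures $g\mapsto\mathbb E[Hg(X_t)]$ solve $\mathrm{FP}(b,\sigma)$ from time $r$. They are dominated by $\|H\|_\infty\nu_t$. Replacing $H$ by $\mathbb E[H\mid X_r]$ does not change the initial value, so (U) gives
$$\mathbb E[Hg(X_t)]=\mathbb E\big[\mathbb E[H\mid X_r]\,g(X_t)\big]=\mathbb E\big[H\,\mathbb E[g(X_t)\mid X_r]\big].$$
This proves (8).

Given two solutions $X^0,X^1$ with marginals $\nu$, toss a fair coin at time $s$ to decide which one to run. Formally, take the disjoint union of their filtered spaces, with weight $1/2$ on each. The result is again a solution with marginals $\nu$, and the coin is $\mathcal F_s$-measurable.

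For this solution, write the right side of (8) as $(Q_{r,t}g)(X_r)$, with $Q_{r,t}g$ bounded Borel. Restricting (8) to each outcome of the coin gives
$$\mathbb E[g(X^i_t)\mid\mathcal F^i_r]=(Q_{r,t}g)(X^i_r),\qquad i=0,1.$$
The two processes have the same initial law and the same transition operators. By successive conditioning, they have the same finite-dimensional distributions. ∎

## 5. Proof of Theorem 1

Fix $(s,\zeta,\theta)$ and put $\mu=\mu^{s,\zeta}$. For $r\ge s$, the restriction of $\mu$ to $[r,\infty)$ lies in $\mathcal A$, so it equals $\mu^{r,\mu_r}$ by (N). Restarting at $(r,\mu_r)$ therefore leaves the coefficients $\bar b^\mu,\bar\sigma^\mu$ unchanged on $[r,\infty)$. Below, FP and SDE refer to these coefficients.

**Part 1.** Assume (F) and put $\nu=\nu^{s,\zeta,\theta}$. By admissibility, a solution of FP from time $r$ that is dominated by a multiple of $\nu$ lies in $\tilde{\mathcal A}$. So (F), applied at $(r,\mu_r)$, gives (U). By Propositions 2 and 4, there is exactly one solution law of SDE with marginals $\nu$. By (F), every solution of SDE starting from $\theta$ with marginals in $\tilde{\mathcal A}$ has marginals $\nu$. This gives existence and uniqueness in (S).

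Conversely, assume (S). The marginals of $P^{s,\zeta,\theta}$ solve FP and lie in $\tilde{\mathcal A}$. By Proposition 2, any solution of FP in $\tilde{\mathcal A}$ starting from $\theta$ comes from a solution of SDE, whose law must be $P^{s,\zeta,\theta}$. This gives existence and uniqueness in (F).

In both directions $P^{s,\zeta,\theta}$ has marginals $\nu^{s,\zeta,\theta}$, so the two measurability requirements coincide.

**Part 2.** Let $X$ be a solution with law $P^{s,\zeta,\theta}$. Its restriction to $[r,\infty)$ solves SDE, starts from $\nu_r$, and has marginals in $\tilde{\mathcal A}$. By (S), this restriction has law $P^{r,\mu_r,\nu_r}$. The right side of (3) is therefore $\mathbb E[g(X_t)\mid X_r]$, and (3) follows from (8).

**Part 3.** The curve $\mu$ solves FP and lies in $\tilde{\mathcal A}$, so $\nu^{s,\zeta,\zeta}=\mu$. Thus $P^{s,\zeta,\zeta}$ solves the McKean–Vlasov equation. By (N), any McKean–Vlasov solution starting from $\zeta$ with marginals in $\mathcal A$ has marginals $\mu$. It therefore solves SDE, and has law $P^{s,\zeta,\zeta}$ by (S). ∎

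## 6. The companion statements on $\mathbb R^d\times\mathcal P$

For completeness, we derive the statements of [RRW] about the pair $(X_t,\mu_t)$. These arguments are routine and are not claimed as new. We do not revisit the applications in [RRW] to ergodicity, distorted Brownian motion and Feynman–Kac formulas.

**The linear equation** [RRW, Theorem 4.3]. Let $L_{t,\lambda},K$ and $\bar L_{t,\lambda},\bar K$ be built from $(b,\sigma)$ and $(\bar b,\bar\sigma)$, with measure argument $\lambda\in\mathcal P$. Consider test functions
$$G(x,\lambda)=f_0(x)F(\lambda),\qquad F(\lambda)=g(\lambda(f_1),\dots,\lambda(f_k)),$$
with $f_i\in C_c^2$ and $g\in C_b^1$. Set
$$\mathbf L_tG(x,\lambda)=F(\lambda)\,\bar L_{t,\lambda}f_0(x)+f_0(x)\sum_{i=1}^k\partial_ig(\lambda(f_1),\dots,\lambda(f_k))\,\lambda(L_{t,\lambda}f_i).$$
The equation $\partial_t\Gamma_t=\mathbf L_t^*\Gamma_t$ is understood as in (1)–(2), with these test functions and with $\bar K(t,x,\lambda)+\lambda(K(t,\cdot,\lambda))$ in place of $K$.

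*For continuous curves $\mu,\nu$, the curve $\Gamma_t=\nu_t\otimes\delta_{\mu_t}$ solves this equation if and only if $\mu$ solves the nonlinear equation and $\nu$ solves $\mathrm{FP}(\bar b^\mu,\bar\sigma^\mu)$.*

The integrability conditions on the two sides are the same, and (2) extends to $C_c^2$ by mollification. Since $\Gamma_t(G)=\nu_t(f_0)F(\mu_t)$, the product and chain rules prove "if".

For "only if", taking $g=1$ gives the equation for $\nu$. Next take $k=1$, $g(u)=u$ for $|u|\le\|f_1\|_\infty$, and $f_0=\chi(\cdot/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Letting $R\to\infty$ gives the equation for $\mu$. By Fubini's theorem, measurable mixtures of such solutions are again solutions whenever they satisfy the integrability condition.

**The transition kernels** [RRW, Proposition 4.8, Theorems 4.9 and 4.11]. Assume (N) and (F), with $\tilde{\mathcal P}_0=\mathcal P$ and $\tilde{\mathcal A}=C([0,\infty),\mathcal P)$. For $p$ as in (3), consider the continuous curve $t\mapsto p(x,\{w_t\in\cdot\})$, which starts from $\delta_x$ at time $r$.

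For $\nu_r$-almost every $x$, this curve satisfies (1), by Tonelli's theorem. It also satisfies (2): condition Itô's formula on $X_r$, for rational $t$ and a countable $C^2$-dense set of test functions, and extend by continuity. By (F), the curve equals $\nu^{r,\mu_r,\delta_x}$.

Hence (3), together with $\mu_t=\mu_t^{r,\mu_r}$, shows that $(X_t,\mu_t)$ is Markov under every $P^{s,\zeta,\theta}$, with the Borel transition kernels
$$\mathbf P_{r,t}(x,\lambda;\cdot)=\nu_t^{r,\lambda,\delta_x}\otimes\delta_{\mu_t^{r,\lambda}}.$$
Taking expectations with $\theta=\delta_x$ gives the Chapman–Kolmogorov equations.
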